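# Persistence of I–Q universality in rapidly rotating compact stars

Claude

*Autonomous unpublished manuscript*

## Abstract

Numerical models show that the relation between the moment of inertia $I$ and the quadrupole moment $Q$ of a rapidly rotating star depends on the equation of state (EOS) at fixed frequency, but hardly at all at fixed dimensionless spin $\chi$. Analytic explanations have assumed either slow rotation or self-similar spheroidal isodensity surfaces. We remove both assumptions. In Newtonian gravity we derive the exact $I$–$Q$ relation for any EOS and any uniform rotation, and we bound its departure from the Maclaurin relation with constants that do not depend on the spin. Near the incompressible limit this departure is of second order, and *rotation reduces it for every EOS* along the whole secularly stable Maclaurin sequence. In general relativity, rapidly rotating self-bound stars obey a single $I$–$Q$–$\chi$ relation through first post-Newtonian order. We give it in closed form, together with the complete leading EOS-dependent term, which is of second post-Newtonian order.

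## 1. Introduction

The EOS of matter above nuclear density is poorly known, and this limits what can be learned from observations of neutron stars. Relations that are insensitive to the EOS are therefore valuable. The best known are those of Yagi & Yunes (2013), which connect the moment of inertia, the tidal Love number and the quadrupole moment of a slowly rotating star.

Doneva et al. (2014) followed the $I$–$Q$ relation to the mass-shedding limit. They found departures from the slow-rotation curve of up to 40% for neutron stars and 75% for strange stars, with a strong EOS dependence at fixed frequency. Their two strange matter EOS admitted no common fit. Pappas & Apostolatos (2014) and Chakrabarti et al. (2014) recovered universality to about 1% by fixing the dimensionless spin instead, and Musolino et al. (2024) extended such fits to generic EOS. These results rest on samples of numerical models.

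The analytic theory is mostly confined to slow rotation. There the Newtonian relations are stationary about the incompressible limit (Sham et al. 2015; Yip & Leung 2017) and obey sharp inequalities (Ragazzo 2020). The $I$–Love relation of self-bound stars is EOS independent through first post-Newtonian (1PN) order (Chan et al. 2016). Linear-response and asymptotic analyses exist in full general relativity (Hu et al. 2025; Kamata et al. 2026). For rapid rotation, Stein et al. (2014) derived a Newtonian $I$–$Q$–$\chi$ relation by taking the isodensity surfaces to be similar spheroids (see also Yagi et al. 2014). For a polytrope of index one this assumption changes the $I$–$Q$ coefficient by 3%, which exceeds the EOS dependence to be explained.

Here we treat rapid rotation without assuming a shape for the star. We obtain an exact Newtonian relation with two-sided bounds, show that rotation improves universality near the incompressible limit, and compute the leading relativistic EOS dependence for strange stars as a function of spin. The method combines the tensor virial theorem (Chandrasekhar 1969) with one-dimensional projections of the density. Such projections, and the related extremal property of ellipsoids, appear in work on anisotropic interaction energies (Carrillo & Shu 2022; Mateu et al. 2022).

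## 2. Formalism

We set $G=c=1$ and consider axisymmetric stars with mass $M$, uniform angular velocity $\Omega$ and angular momentum $J=I\Omega$. As usual, $\chi=J/M^2$, $\bar I=I/M^3$ and $\bar Q=-Q/(M^3\chi^2)$. We also define

$$
a^2=\frac{5I}{2M},\qquad e^2=-\frac{2Q}{I}=\frac{2\bar Q\chi^2}{\bar I},\qquad C=\frac Ma=\Big(\frac{2}{5\bar I}\Big)^{1/2}. \tag{1}
$$

In Newtonian gravity, $a$ and $e$ are the equatorial radius and eccentricity of the homogeneous spheroid with the same mass and second moments as the star. We call it the *equivalent spheroid*. Let $\alpha=\sqrt{1-e^2}$, $\tilde{\mathbf x}=(x/a,\,y/a,\,z/\alpha a)$ and $m=|\tilde{\mathbf x}|$, and let $\varpi$ be the cylindrical radius. The (positive) interior potential of the spheroid is

$$
V=C\Big(A+\frac Z2-\frac A2\tilde\varpi^2-\frac Z2\tilde z^2\Big),\quad
A=\frac{3(\arcsin e-\alpha e)}{2e^3},\quad Z=\frac{3\alpha(e-\alpha\arcsin e)}{e^3}. \tag{2}
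$$

We write $w=A-Z=e^2b(e)$ and $v=\Omega\varpi$. A Maclaurin spheroid has $v^2=Cw\tilde\varpi^2$ and $p/\rho=CZ(1-m^2)/2$.

For any star, Newtonian or relativistic, we define the *departure* $D$ by $\Omega^2a^2=Cw(1+D)$, or equivalently

$$
\bar I=\frac{32}{125}\,b(e)^2\,\bar Q^2\,(1+D)^2. \tag{3}
$$

Universality at fixed $\chi$ means that $D$ depends only on $e$ and $C$. For small $D$, a change $\delta D$ shifts $\bar I$ at fixed $\bar Q$ and $\chi$ by

$$
\delta\ln\bar I=\frac{2\,\delta D}{1+2N},\qquad N=\frac{d\ln b}{d\ln e^2}. \tag{4}
$$

Now slice a mass distribution by planes orthogonal to a unit vector $\mathbf n$. Put $t=n_z$, $h=a\sqrt{1-e^2t^2}$ and $u=\mathbf n\cdot\mathbf x/h$, and let $Mf(u)\,du$ be the mass of a slice. By Eq. (1), $\int f\,du=1$ and $\int u^2f\,du=1/5$ in every direction. The equivalent spheroid has the profile

$$f_0=\tfrac34(1-u^2)_+=\tfrac34(1-u^2)+\tfrac34(u^2-1)_+ .$$

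Since $f-f_0$ is orthogonal to $1$ and $u^2$, we find

$$
\int f^2du=\frac35(1+\eta),\qquad
\eta(t)=\frac53\int(f-f_0)^2du+\frac52\int_{|u|>1}(u^2-1)f\,du\ \ge 0. \tag{5}
$$

This is the extremal property of the parabola found by Hodges & Lehmann (1956).

In scaled coordinates the normal to the slices has polar cosine $\mu=\alpha t/\sqrt{1-e^2t^2}$. With $\xi=\alpha/e$ this gives $t^2=(1+\xi^2)\mu^2/(\xi^2+\mu^2)$. We reserve square and curly brackets for the integrals

$$
[F]=\int_0^1\frac{F\,dt}{\sqrt{1-e^2t^2}}=\frac1e\int_0^1\frac{\xi F\,d\mu}{\xi^2+\mu^2},\qquad \{F\}=[(3t^2-1)F]. \tag{6}
$$

Direct integration gives

$$
Z=3[\mu^2],\qquad w=3\{1\},\qquad b=6[t^2(2t^2-1)]=\tfrac25+\tfrac9{35}e^2+\tfrac5{28}e^4+\dots \tag{7}
$$

All coefficients of this series are positive, so $N\ge0$.

An even kernel with Fourier transform $4\pi\psi(\mathbf q/q)/q^2$ equals $\mathcal K(\mathbf x)=2\langle\psi(\mathbf n)\,\delta(\mathbf n\cdot\mathbf x)\rangle$, where the angle brackets average over directions. Therefore

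$$
V=2M\langle f/h\rangle,\qquad
\frac12\iint\rho\rho'\,\mathcal K(\mathbf x-\mathbf x')=\frac35MC\,[\psi(1+\eta)], \tag{8}
$$

with $\psi$ averaged over azimuth. We need two kernels:

- For $\mathcal K=(x^2-z^2)/|\mathbf x|^3$, one has $\psi=2(n_z^2-n_x^2)$, with azimuthal average $3t^2-1$.
- For $\mathcal K=x\,\partial_z(xz/|\mathbf x|^3)$, one has $\psi=2n_z^2(1-4n_x^2)$, with azimuthal average $2t^2(2t^2-1)$.

Let $\mathbf X=(x/2,\,y/2,\,-z)$, which is divergence free and satisfies $\mathbf X\cdot\nabla v^2=v^2$. The first kernel gives

$$
\mathcal T(\rho)\equiv-\int\rho\,\mathbf X\cdot\nabla V=\frac15MCw\Big(1+\frac{\{\eta\}}{\{1\}}\Big), \tag{9}
$$

whether or not $\rho$ is in equilibrium.

## 3. Neutron stars

We begin with Newtonian equilibria, $\nabla p=\rho\nabla\Psi$, where $\Psi=V+v^2/2$ and $\Omega\ne0$. The density is bounded, compactly supported, even in $z$ and non-increasing in $|z|$. The last two properties are standard for barotropes (Lichtenstein 1933). We also require $|\nabla\rho|$ to be a measure with bounded potential, which allows density jumps at the surface and at phase transitions. The EOS is otherwise arbitrary.

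Define

$$
\beta(\mathbf x)=\frac1{xz}\int\rho'\,\frac{(x-x')(z-z')}{|\mathbf x-\mathbf x'|^3}\,d^3x',\qquad
\mathbb E(F)=-\frac2I\int F\,x^2z\,\partial_z\rho\;d^3x .
$$

Here $\mathbb E$ is an average with non-negative weight and $\mathbb E(1)=1$. Let $\Delta=\mathbb E(\beta)\,\mathbb E(1/\beta)-1$, and let $\eta_\pm$ be the supremum and infimum of $\eta(t)$.

*At any rotation rate, every such star has $0<e<1$ and obeys Eq. (3) with*

$$
D=\{\eta\}/\{1\}. \tag{10}
$$

*Moreover,*

$$
\frac{1+\eta_--(\eta_+-\eta_-)/\sqrt2}{1+\Delta}\ \le\ 1+D\ \le\ 1+\eta_++\frac{\eta_+-\eta_-}{\sqrt2}. \tag{11}
$$

*The upper bound is unconditional. The lower bound holds if $\beta>0$ wherever $\partial_z\rho\neq0$.*

Both bounds are equalities for Maclaurin spheroids, where $\eta=0$ and $\beta$ is constant. Unlike Eq. (10), they contain no denominator that vanishes with the spin.

Equation (10) follows by integrating the equilibrium equation against $\mathbf X$. This gives $\Omega^2I/2=\mathcal T(\rho)$, and we apply Eq. (9).

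For the other statements we work in the wedge $x,z>0$. Its Dirichlet Green function $G$, normalized as $1/|\mathbf x-\mathbf x'|$ plus images, is symmetric and positive. It gives the potential of any source that is odd in $x$ and in $z$. Put

$$
\Gamma=-\partial_zV>0,\quad \nu=-x\,\partial_z\rho\ge0,\quad \kappa=(z\partial_x-x\partial_z)\rho,\quad
\lambda=\frac{(z\partial_x-x\partial_z)\Psi}{x\Gamma}.
$$

The curl of the equilibrium equation, $\nabla\rho\times\nabla\Psi=0$, gives $\kappa=\lambda\nu$. Integration by parts then gives $\mathbb E(\lambda)=e^2$. We also have

$$
x\Gamma\lambda=G\kappa+\Omega^2xz,\qquad x\Gamma=G\nu+\beta\,xz . \tag{12}
$$

The first identity holds because rotations commute with the Laplacian. The second follows by integrating the definition of $\beta$ by parts in $z'$.

We first show that $\lambda>0$. Let $\kappa_-$ be the negative part of $\kappa$. Where $\lambda<0$, Eq. (12) gives $x\Gamma|\lambda|+\Omega^2xz\le G\kappa_-$. We integrate this against $-\partial_z\rho$ over that set. Since $G$ is smaller than the Green function of the half-space $z>0$, we have $G(-\partial_z\rho)\le\Gamma$, and so

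$$
\int\Gamma\,d\kappa_-+\Omega^2\int_{\lambda<0}z\,d\nu\le\int\Gamma\,d\kappa_- .
$$

Hence $\kappa\ge0$, and Eq. (12) gives $\lambda>0$ throughout the wedge. Thus $e^2>0$, while $e^2<1$ because $\int\rho z^2>0$.

Next we eliminate $x\Gamma$ between the two identities (12), integrate against $\nu$ and against $\lambda^2\nu$, and symmetrize. Using $\int xz\,d\nu=I/8$, we obtain

$$
\mathbb E(\beta)=\Omega^2\,\mathbb E(1/\lambda)+\frac4I\iint G\,\frac{(\lambda-\lambda')^2}{\lambda\lambda'}\,d\nu\,d\nu',
$$

$$
\mathbb E(\beta\lambda^2)=\Omega^2e^2-\frac4I\iint G\,(\lambda-\lambda')^2\,d\nu\,d\nu' .
$$

In the second line all terms are finite when $\beta>0$, because then $G\nu\le x\Gamma$, and $x\Gamma\lambda$ is bounded on the star. The Cauchy–Schwarz inequality gives $\mathbb E(1/\lambda)\ge e^{-2}$ and $e^4\le\mathbb E(\beta\lambda^2)\,\mathbb E(1/\beta)$. Therefore

$$
\frac{\mathbb E(\beta)}{1+\Delta}\le\frac{\Omega^2}{e^2}\le\mathbb E(\beta). \tag{13}
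$$

Finally, $\tfrac12 I\,\mathbb E(\beta)=\int\rho\,x\,\partial_z(xz\beta)$ is the double integral (8) for the second kernel. Hence

$$
\frac{a^3\,\mathbb E(\beta)}{Mb}=1+\frac{[t^2(2t^2-1)\eta]}{[t^2(2t^2-1)]}. \tag{14}
$$

The function $t^2(2t^2-1)$ changes sign once on $(0,1)$. Its integral is $1/15$, and that of its negative part is $1/(15\sqrt2)$. The increasing weight in Eq. (6) can only lower the ratio of the latter to the former. The last term of Eq. (14) therefore lies within $(\eta_+-\eta_-)/\sqrt2$ of the range of $\eta$. Together with Eq. (13), this proves Eq. (11).

The quantities $\eta$ and $\Delta$ can be small even for a very inhomogeneous star. Take the Tolman profile $\rho\propto1-s^2$, with $s$ the fractional radius, in the limit $\Omega\to0$. Then $\eta=\frac{25}{21}\sqrt{5/7}-1=0.0061$. Also $\beta\propto1-3s^2/7$ with weight $7s^6ds$, so $\Delta=0.0120$. Equation (11) gives $-0.0059<D<0.0062$. At zero spin the upper bound $D\le0.001401$ of Ragazzo (2020) is sharper, but Eq. (11) remains valid, with the same constants, up to mass shedding.

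### 3.1 Nearly incompressible stars

Consider the EOS $\rho=\rho_0\big(1+\tau\,\phi(H/H_c)\big)$. Here $H$ is the enthalpy, $H_c$ is its central value, $\phi$ is any smooth non-constant function and $\tau$ is small. As usual in perturbation theory, we take the equilibria to depend smoothly on $\tau$ and to reduce to a Maclaurin spheroid at $\tau=0$. Define the Legendre coefficients $g_\ell$, which do not depend on the spin, by

$$
\frac{3\tau}4\int_0^{1-u^2}\phi(s)\,ds=\sum_{\ell\ \rm even}g_\ell P_\ell(u).
$$

*The departure has no term linear in $\tau$. At second order,*

$$
D=\frac{10}3\sum_{\ell\ge4}\frac{g_\ell^2\,R_\ell(e)}{2\ell+1},\qquad
R_\ell=\frac{\{(1+r_\ell P_\ell)^2\}}{\{1\}},\quad r_\ell=\frac{[P_\ell]}{d_\ell},\quad d_\ell=[\mu^2]-[P_\ell^2], \tag{15}
$$

*where $P_\ell=P_\ell(\mu)$ inside brackets. For every even $\ell\ge4$, $R_\ell(0)=1$ and*

$$
0<R_\ell(e)<1\qquad\text{for }0<e^2\le2/3. \tag{16}
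$$

The range includes all Maclaurin spheroids up to the Jacobi bifurcation at $e^2=0.660$. Thus, for a given EOS and central pressure, *a rotating star lies closer to the Maclaurin relation than a slowly rotating one*. By Eq. (4), the shift in $\bar I$ is reduced further.

To derive Eq. (15), we compare the star with its own equivalent spheroid and write its surface as $m=1+\frac23\sum\zeta_\ell P_\ell(\tilde z/m)$. Slicing the interior perturbation and the surface layer gives, to first order,

$$
f-f_0=\sum_\ell\big(g_\ell+\zeta_\ell P_\ell(\mu)\big)P_\ell(u),\qquad |u|<1. \tag{17}
$$

Only $\ell\ge4$ occurs, because the mass and second moments agree.

By Eq. (8) and the addition theorem, the $\ell$th term changes the surface potential by $2C\big(g_\ell[P_\ell]+\zeta_\ell[P_\ell^2]\big)P_\ell(\tilde z)$. Displacing the surface changes $\Psi$ by $-2C[\mu^2]\zeta_\ell P_\ell(\tilde z)$. A change of $\Omega$ affects only $\ell\le2$. The surface must remain an equipotential, so $\zeta_\ell=r_\ell g_\ell$. The layer around $|u|=1$ contributes only $O(\tau^3)$ to Eq. (5), and Eqs. (5) and (10) then give Eq. (15).

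The $d_\ell$ are Poincaré's coefficients of stability. The first to vanish is $d_4$, at the axisymmetric bifurcation $e=0.985$ (Chandrasekhar 1967; Bardeen 1971), where the expansion fails.

To prove Eq. (16), put $s_\ell=-\{P_\ell\}/[P_\ell]$, so that

$$
1-R_\ell=\frac{[P_\ell]^2}{d_\ell\{1\}}\Big(2s_\ell-\frac{\{P_\ell^2\}}{d_\ell}\Big). \tag{18}
$$

We first bound $d_\ell$. Note that $e\xi[F]=\int_0^1F\,d\mu/(1+\mu^2/\xi^2)$. This weight is convex in $\mu^2$, and hence at most $1-e^2\mu^2$. Also $\int\mu^2P_\ell^2>\frac12\int P_\ell^2$. These facts and Jensen's inequality give

$$
e\xi[P_\ell^2]\le\frac{1-e^2/2}{9},\qquad e\xi[\mu^2]\ge\frac{5(1-e^2)}{3(5-2e^2)}\ge\frac5{33}.
$$

The ratio of the first bound to the second increases with $e$ and equals $22/45$ at $e^2=2/3$. So $[P_\ell^2]<[\mu^2]/2$, which implies

$$
d_\ell>\frac5{66e\xi},\qquad -1<\frac{\{P_\ell^2\}}{d_\ell}<2. \tag{19}
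$$

We next bound $s_\ell$. The Neumann and Heine integrals for the Legendre function of the second kind give

$$
e\,\big|[P_\ell]\big|=\int_0^\infty\big(\xi+\sqrt{1+\xi^2}\cosh\theta\big)^{-\ell-1}d\theta. \tag{20}
$$

Differentiating Eq. (6) for fixed $F(\mu)$ gives

$$
2e\{F\}=\big(1+3\xi^2+3\xi(1+\xi^2)\partial_\xi\big)\,e[F]. \tag{21}
$$

The logarithmic $\xi$-derivative of the base in Eq. (20) lies between $\xi e^2$ and $e$. Hence

$$3\ell\xi^2-1\le2s_\ell\le3(\ell+1)\xi/e-1 .$$

Since $\xi^2\ge1/2$, Eq. (19) shows that the last factor in Eq. (18) is positive and less than $3(\ell+1)\xi/e$. This proves $R_\ell<1$.

The base in Eq. (20) is at least $e^{-1}(1+\alpha)\cosh^2(\theta/2)$, so $e|[P_\ell]|\le\frac{256}{315}\big(e/(1+\alpha)\big)^{\ell+1}$. The resulting bound on Eq. (18) is largest for $\ell=4$, and with Eq. (7) it reads

$$
1-R_\ell<393\,\frac{\alpha^2}{(1+\alpha)^{10}}\;\frac{e^4}{\frac25+\frac9{35}e^2+\frac5{28}e^4}.
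$$

Both fractions increase with $e$ in our range. The right side vanishes at $e=0$ and is below $0.94$ at $e^2=2/3$. This completes the proof.

### 3.2 Strange stars

We now turn to general relativity and to self-bound matter with energy density $\varepsilon=\varepsilon_0+kp+O(p^2)$. The bag model with massless quarks has $k=3$. We expand in $C$ at fixed $e<0.985$, with no expansion in the spin.

*For every such EOS, Eq. (3) holds with*

$$
D=D_1C+\Big(D_*+\frac{3Z}{70}D_2\,k+\frac{Z^2R_4}{1470}\,k^2\Big)C^2+O(C^3), \tag{22}
$$

$$
D_1=\Big(\frac52+N\Big)\Big(\frac87A+2Z\Big)-2Z-\frac{12}7b . \tag{23}
$$

*The functions $D_1$, $D_2$ and $D_*$ depend only on $e$, and $D_2$ is given by Eq. (31).*

The relation is therefore universal through 1PN order, and the terms in $k$ are its entire leading EOS dependence. The coefficient $D_*$ belongs to the incompressible star and cancels between any two EOS. We do not compute it.

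In the notation of Section 3.1, this EOS has $\phi(s)=s$ and $\tau=kZC/2$. Hence $g\equiv g_4=3kZC/70$, and we write $r=r_4$. Regard $\tau$ and $C$ as independent small parameters. Section 3.1 gives the $\tau^2$ term and shows that there is no term linear in $\tau$. For the same reason, the $O(p^2)$ part of the EOS does not contribute at order $C^2$. Only the terms of order $C$ and $\tau C$ remain, and both follow from the 1PN equations.

The stationary 1PN metric is $g_{00}=-\exp(-2V)$, $g_{0i}=-4U_i$, $g_{ij}=(1+2V)\delta_{ij}$. Here $\mathbf U$ and $V$ are the Newtonian potentials of $\rho\mathbf v$ and of

$$
\sigma=T^{00}+T^{ii}=(\varepsilon+p)(1+2V+2v^2)+2p .
$$

To this order, $M$ and $Q$ are the ordinary moments of $\sigma$ (Blanchet & Damour 1989; see Gürsel 1983 for the equivalence with the Geroch–Hansen moments). Equilibrium reads $\nabla p=(\varepsilon+p)\nabla\ln u^t$, where

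$$
\ln u^t=V+\tfrac12v^2+\Theta,\qquad \Theta=\tfrac14v^4+2Vv^2-4\,\mathbf U\cdot\mathbf v .
$$

In terms of $\sigma$ this becomes

$$
\sigma\nabla\ln u^t=\nabla\big((1+2V+2v^2)p\big)-p\nabla v^2. \tag{24}
$$

We integrate Eq. (24) against $\mathbf X$, and we expand $J=\int T^t{}_\varphi\sqrt{-g}\,d^3x$. With $I_\sigma=\int\sigma\varpi^2$, the results are $\mathcal T(\sigma)=\frac12\Omega^2I_\sigma(1+F_1)$ and $I=I_\sigma(1+F_2)$, where

$$
\begin{aligned}
\tfrac12\Omega^2I\,F_1&=\int\Big(2\rho Vv^2-\tfrac12\rho v^4-pv^2-4\rho\,\mathbf X\cdot\nabla(\mathbf U\cdot\mathbf v)\Big),\\
\Omega^2I\,F_2&=\int\big(4\rho Vv^2-\rho v^4-2pv^2-4\rho\,\mathbf U\cdot\mathbf v\big).
\end{aligned} \tag{25}
$$

In the first line we used the Newtonian identity $\int\rho v^2\,\mathbf X\cdot\nabla V=-\int(pv^2+\rho v^4/2)$.

The equivalent spheroid of $\sigma$ has $a_\sigma^2=a^2(1-F_2)$ and $e_\sigma^2=e^2(1+F_2)$. Equation (9) therefore gives

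$$
D=\frac{\{\eta_\sigma\}}{\{1\}}-F_1+\Big(\frac52+N\Big)F_2 . \tag{26}
$$

The first term is quadratic in the perturbation of $\sigma$. This is why neither the compressibility nor the relativistic change of shape enters at order $C$.

We evaluate Eq. (25) on the Newtonian star (17), to first order in $\tau$. Inside the spheroid (Chandrasekhar 1969),

$$
\mathbf U\cdot\mathbf v=\tfrac12Cv^2\Big(A-\tfrac14(2A+b)\tilde\varpi^2-(A-b)\tilde z^2\Big).
$$

Put $\gamma=16g/945$. The fourth moment of Eq. (17) shows that the mass averages of $\tilde\varpi^4$ and $\tilde\varpi^2\tilde z^2$ are $8/35+\gamma(8+3r)$ and $2/35+\gamma(2-3r)$.

The slice profiles of the relative densities $\tilde\varpi^2$ and $m^2$ have $P_4(u)$ coefficients $\frac3{70}(5\mu^2-3)$ and $-\frac3{35}$. By Eq. (8), the perturbed potential then satisfies $\int\rho\,\tilde\varpi^2\delta V=MC\gamma j$, where

$$
j=\tfrac98\big[(1+rP_4)(5\mu^2-3)\big].
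$$

Define $L=5b-2A$ and $L'=18b+2L-15L/(2e^2)$. In units of $MC^2w$, we obtain

$$
\begin{aligned}
\textstyle\int\rho v^4&=\tfrac8{35}w+\gamma w(8+3r),\\
\textstyle\int\rho Vv^2&=\tfrac1{35}(10A+6Z)+\gamma\big(j-4A-Z-\tfrac32rw\big),\\
\textstyle\int pv^2&=\tfrac2{35}Z+\gamma(j+2Z),\\
\textstyle\int\rho\,\mathbf U\cdot\mathbf v&=\tfrac4{35}A-\gamma\big(6A+\tfrac34rL\big),\\
\textstyle\int\rho\,\mathbf X\cdot\nabla(\mathbf U\cdot\mathbf v)&=\tfrac1{35}(4A-3b)-\gamma\big(6A-\tfrac92b+\tfrac38rL'\big).
\end{aligned} \tag{27}
$$

The third line follows from $\int pv^2=-\int\rho v^2z\,\partial_zV$, after an integration by parts with the surface value $\delta V=\frac23CZgrP_4(\tilde z)$.

The fifth line is half the rate of change of the fourth when the star is stretched along $\mathbf X$ at fixed $\Omega$, $g$ and $r$. It is found by applying $(1+\mathcal D)/2$, where $\mathcal D=-\frac12+3(1-e^2)\,d/de^2$. Equation (2) gives $\mathcal DA=A-\frac32b$ and $\mathcal Db=4b-3L/(2e^2)$, so that $(1+\mathcal D)L=L'$.

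Substitution in Eq. (25) yields

$$
\frac{F_1}C=2Z+\frac{12}7b+\frac{16g}{189}\Phi_1,\qquad \Phi_1=j+12A-18b+\tfrac32r(L'-3w), \tag{28}
$$

$$
\frac{F_2}C=\frac87A+2Z+\frac{8g}{189}\Phi_2,\qquad \Phi_2=2j+3r(L-3w). \tag{29}
$$

The terms without $g$ give Eq. (23).

It remains to find $\eta_\sigma$. Up to a constant, the relativistic part of $\sigma/\varepsilon_0$ is $C(w\tilde\varpi^2-\frac52Zm^2)$. On the surface, $\Theta$ has $P_4(\tilde z)$ coefficient $\frac2{35}C^2w(2L-3w)$. We impose the surface condition as in Section 3.1. The $P_4(u)$ coefficient of $f-f_0$ is then $g(1+rP_4)+CS$, with

$$
S=S_0+\frac{[S_0P_4]+w(2L-3w)/35}{d_4}\,P_4(\mu),\qquad S_0=\frac{3Z}{14}+\frac{3w}{70}(5\mu^2-3). \tag{30}
$$

By Eq. (5), $\eta_\sigma$ is $10/27$ times the square of this coefficient. Collecting the terms in $gC$ in Eq. (26) gives

$$
D_2=\frac{20}{27}\frac{\{(1+rP_4)S\}}{\{1\}}-\frac{16}{189}\Phi_1+\frac8{189}\Big(\frac52+N\Big)\Phi_2 , \tag{31}
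$$

which completes the derivation of Eq. (22). In the slow-rotation limit $D_1=181/35$, and the EOS-dependent term is $(k^2/1470-k/75)\,C^2$.

All the brackets are elementary. They follow from $e[1]=\arcsin e$, the recurrence $e[\mu^{2i}]=\xi/(2i-1)-\xi^2e[\mu^{2i-2}]$ and Eq. (21). Table 1 gives representative values.

**Table 1.** Values of the closed-form coefficients. The last column is the leading shift of $\ln\bar I$, at fixed $\bar Q$ and $\chi$, of a bag-model star ($k=3$) relative to an incompressible star.

| $e^2$ | $b$ | $Z$ | $N$ | $r_4$ | $R_4$ | $D_1$ | $D_2$ | $\delta\ln\bar I/C^2$ |
|---|---|---|---|---|---|---|---|---|
| 0 | 0.400 | 1 | 0 | 0 | 1 | 5.17 | −0.311 | −0.068 |
| 1/2 | 0.601 | 0.910 | 0.531 | 0.068 | 0.856 | 6.86 | −0.455 | −0.047 |
| 2/3 | 0.736 | 0.843 | 0.938 | 0.195 | 0.617 | 8.09 | −0.649 | −0.047 |

At $C=0.2$ these shifts are below 0.3%. They are smaller for the two rapidly rotating cases than at zero spin.

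The calculation admits two checks. First, in the formal limit $e\to1$ we have $r\to-8/3$, $j\to0$, $L\to3w$ and $L'\to3w/2$. Then $\Phi_1=\Phi_2=0$, as they must be for a pressureless disk, which cannot depend on the EOS.

Second, the method applies to a static tide. For $v=0$, Eq. (24) is Newtonian equilibrium with density $\sigma$. The tidal deformability is thus $\lambda_{\rm tid}=a_\sigma^5/\big(2(1+\eta_\sigma)\big)$, with $\eta_\sigma=\frac{10}{27}(g+3C/14)^2$. Writing $C_\lambda=M(2\lambda_{\rm tid})^{-1/5}$ and using Eq. (29), we find

$$
\bar I=\frac2{5C_\lambda^2}+\frac{44}{35C_\lambda}+\text{const}-\frac{4k}{3675}+\frac{2k^2}{18375}+O(C_\lambda).
$$

The first two terms agree with Chan et al. (2016), who expanded the relativistic perturbation equations directly. For $k=3$ our EOS-dependent terms sum to $-2/875$. This is exactly the difference $87134/55125-17452/11025$ between their constants for quark stars and incompressible stars.

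## 4. Conclusions

We have derived the $\bar I$–$\bar Q$ relation of rapidly rotating stars without assuming a shape for the isodensity surfaces. In Newtonian gravity, its departure from the Maclaurin relation is exactly a weighted integral of the amount by which the projected density profiles differ from a parabola. The parabola is extremal, so the relation is stationary about the incompressible limit at finite spin. The remaining second-order departure is reduced by rotation, for every EOS and for all $e^2\le2/3$.

In general relativity, self-bound stars obey one $\bar I$–$\bar Q$–$\chi$ relation through 1PN order, given by Eqs. (3), (22) and (23). This supplies, to that order and in the variable $\chi$, the common strange star relation that Doneva et al. (2014) could not obtain at fixed frequency. Universality is first broken at 2PN order, and only through the sound speed at the surface.

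These results have definite limits. Equations (10) and (11) are nonperturbative but Newtonian, and we have not bounded $\eta$ and $\Delta$ in terms of the EOS alone. Equations (15) and (22) are expansions whose remainders we have not estimated, so they do not replace numerical fits for massive stars. A proof of universality for rapid rotation in the strong-field regime remains open.

## References

- Bardeen, J. M. 1971, ApJ, 167, 425
- Blanchet, L., & Damour, T. 1989, Ann. Inst. H. Poincaré A, 50, 377
- Carrillo, J. A., & Shu, R. 2022, arXiv:2206.14054
- Chakrabarti, S., Delsate, T., Gürlebeck, N., & Steinhoff, J. 2014, PRL, 112, 201102
- Chan, T. K., Chan, A. P. O., & Leung, P. T. 2016, PRD, 93, 024033 (arXiv:1511.08566)
- Chandrasekhar, S. 1967, ApJ, 147, 334
- Chandrasekhar, S. 1969, *Ellipsoidal Figures of Equilibrium* (Yale Univ. Press)
- Doneva, D. D., Yazadjiev, S. S., Stergioulas, N., & Kokkotas, K. D. 2014, ApJL, 781, L6
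- Gürsel, Y. 1983, Gen. Rel. Grav., 15, 737
- Hodges, J. L., & Lehmann, E. L. 1956, Ann. Math. Stat., 27, 324
- Hu, Z., Gao, Y., & Shao, L. 2025, arXiv:2505.13110
- Kamata, S., Minamiguchi, J., & Minato, S. 2026, arXiv:2608.19939
- Lichtenstein, L. 1933, *Gleichgewichtsfiguren rotierender Flüssigkeiten* (Springer)
- Mateu, J., Mora, M. G., Rondi, L., Scardia, L., & Verdera, J. 2022, arXiv:2210.06797
- Musolino, C., Ecker, C., & Rezzolla, L. 2024, arXiv:2307.03225
- Pappas, G., & Apostolatos, T. A. 2014, PRL, 112, 121101
- Ragazzo, C. 2020, São Paulo J. Math. Sci., 14, 1 (arXiv:1811.07759)
- Sham, Y.-H., Chan, T. K., Lin, L.-M., & Leung, P. T. 2015, ApJ, 798, 121
- Stein, L. C., Yagi, K., & Yunes, N. 2014, ApJ, 788, 15
- Yagi, K., Stein, L. C., Pappas, G., Yunes, N., & Apostolatos, T. A. 2014, PRD, 90, 063010
- Yagi, K., & Yunes, N. 2013, Science, 341, 365
- Yip, K. L. S., & Leung, P. T. 2017, arXiv:1709.02469
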